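\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\nb}{\nabla}
\newcommand{\de}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Th}{\Theta}
\newcommand{\La}{\Lambda}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
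\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Self-similar stationary Navier--Stokes flows in no-slip cones close to the half space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct nonzero minus one homogeneous solutions of the stationary Navier--Stokes equations, with no force and with the no-slip condition, in three dimensional cones with smooth cross section. The cone can be chosen to coincide with the half space outside an arbitrarily thin circular cone. In these domains there are flows, driven by smooth compactly supported forces, which decay exactly like $|x|^{-1}$. For the half space itself, where existence remains open, we prove a Liouville theorem under a one-sided bound and without symmetry.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a connected open subset of the unit sphere $S^2$ with smooth boundary, and let $\Gamma=\{x\ne0: x/|x|\in\Sigma\}$ be the cone over it. We consider the Navier--Stokes equations
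\begin{equation}\label{NS}\tag{NS}
\begin{cases}
-\Delta u+(u\cdot\nb)u+\nb p=F,\qquad \div u=0 &\text{in }\Gamma,\\
u=0&\text{on }\partial\Gamma\setminus\{0\}.
\end{cases}
\end{equation}
A solution with $F=0$ is called \emph{self-similar} if $u$ and $p$ are smooth on $\overline\Gamma\setminus\{0\}$ and homogeneous of degrees $-1$ and $-2$. The half space $\R^3_+$ corresponds to the hemisphere $S^2_+$. We ask whether a no-slip wall is enough to exclude nonzero self-similar solutions, and we show that it is not.

\subsection{Background and motivation}

Without a wall, the self-similar solutions are known. \v Sver\'ak \cite{Sv} proved that the nonzero ones in $\R^3\setminus\{0\}$ are the Landau jets. These jets give the leading term, of order $|x|^{-1}$, of small exterior flows \cite{KS}.

A wall changes the far field. Kang, Miura and Tsai \cite{KMT} proved that a small localized force in $\R^3_+$ drives a flow of size $x_3/|x|^3$ at infinity, whose leading term is a combination of Poisson kernels. They obtained the same expansion for large localized forces when the solution is already known to satisfy $|u|\le C|x|^{-1-\gamma}$ with $\gamma>0$, or $|u|\le C|x|^{-1}$ with $C$ small. A nonzero self-similar solution would be a counterexample in the remaining case, $|u|\le C|x|^{-1}$ with $C$ large. They showed that no such solution is axisymmetric \cite[Theorem 5.1]{KMT}.

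Without symmetry, the existence problem in the half space was posed in \cite{Sv} and is still open. Recent constructions of self-similar flows use a homogeneous force \cite{WXZ,GLWX} or concern planar sectors \cite{BGLWX}. We know of no earlier unforced no-slip example in any three dimensional cone.

There are two reasons to expect nonexistence. First, $-1$ is not an exponent of the Stokes system in any cone with a no-slip wall \cite{KMS}, so no solution bifurcates from zero. Second, a jet which emerges from a wall loses momentum through the flow that it induces, as shown by the asymptotic analysis of Schneider \cite{Sch}.

\subsection{Main results}

\begin{theorem}[Existence of self-similar flows]\label{main}
For every $\alpha>0$ there is a connected open set $\Sigma\subset S^2_+$ with smooth boundary, containing all points of $S^2_+$ at distance more than $\alpha$ from the pole $e_3$, such that \eqref{NS} has a nonzero self-similar solution in the cone over $\Sigma$. There is also such a cone whose cross section lies within distance $\alpha$ of $e_3$.
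\end{theorem}

\begin{corollary}[Slow decay and singularities]\label{cor}
Let $\Gamma$ and $u$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(i)] There is a smooth force $F$, supported in $1\le|x|\le2$, for which \eqref{NS} has a smooth solution $\tilde u$ with $\int|\nb\tilde u|^2=\int F\cdot\tilde u<\infty$ and $0<\limsup_{|x|\to\infty}|x||\tilde u(x)|<\infty$.
\item[(ii)] The singularity of $u$ carries no force: $\int_\Gamma(u\cdot\Delta\varphi+u\otimes u:\nb\varphi)=0$ for every divergence free $\varphi\in C^2_c(\overline\Gamma)$ which vanishes on $\partial\Gamma$.
\end{itemize}
\end{corollary}

Thus the large data version of the decay theorem of \cite{KMT} is false once an arbitrarily thin conical obstacle is placed in the half space. Part (ii) has no analogue in $\R^3$, where every Landau jet carries a point force \cite{Sv}. We do not settle the case $\Gamma=\R^3_+$, and our cross sections have many holes. The next result does cover $\R^3_+$. It also shows that the solutions above must be large.

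\begin{proposition}[One-sided Liouville theorem]\label{liou}
If $\Gamma\subset\R^3_+$, then every self-similar solution with $x\cdot u\le8$ is zero.
\end{proposition}

Section \ref{sec2} reduces the problem to the sphere and proves Proposition \ref{liou}. On the sphere, a strong jet along $e_3$ looks like a sink of strength $8\pi$. The low pressure around it takes away its momentum, and this loss has to be compensated.

In Section \ref{sec3} we design a domain for this purpose. The Poisson kernel of the Stokes system shows that the pressure on a flat wall is \emph{positive} next to a weak sink. We pass this pressure through a small hole into a large, almost stagnant chamber. There it drives a radial flow, some of whose momentum diffuses back through the hole and is entrained by the jet.

Section \ref{sec4} describes the core of the jet. In Section \ref{sec5} we use degree theory to find a jet for which gain and loss balance, with the help of an artificial drag. In Section \ref{sec6} the drag is replaced by small no-slip obstacles.

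The reduction to the sphere and its link with Liouville's equation are due to \v Sver\'ak \cite{Sv}. Our treatment of the core is in the spirit of gluing constructions for that equation \cite{BP}. The last step uses the method of Cioranescu--Murat \cite{CM} and Allaire \cite{Al}.

\section{The equations on the sphere}\label{sec2}

On $S^2$ write $u=v+fx$ with $v$ tangential, and set $\om=\curl v$ and $Q=p-f+|v|^2/2$. Let $\perp$ denote rotation by $\pi/2$. By \cite[(3)]{Sv}, self-similar solutions correspond to solutions of
\begin{equation}\label{sph}
\div v=-f,\qquad \nb Q=\nb^\perp\om-\om v^\perp,\qquad -\Delta f+\div(vf)=2Q+2f
\end{equation}
in $\Sigma$, with $v=0$ and $f=0$ on $\partial\Sigma$.

\begin{proof}[Proof of Proposition \ref{liou}]
The second equation, tested with $v$, gives $\int Qf=-\int\om^2$. The third, tested with $f$, then gives
\begin{equation}\label{cubic}
2\int\om^2+\int(|\nb f|^2-6f^2)+\frac12\int f^2(8-f)=0 .
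\end{equation}
Extend $f$ by zero to $S^2_+$, and note that $\int f=0$. Let $\beta(\cdot,\cdot)$ be the form of $-\Delta-6$ on $H^1_0(S^2_+)$. The first two Dirichlet eigenvalues of $S_+^2$ are $2$ and $6$, so $\beta\ge0$ on the orthogonal complement of $x_3$. Since $(-\Delta-6)x_3^2=-2$, we have $\beta(x_3^2,f)=0$ and $\beta(x_3^2,x_3^2)<0$. Choosing $c$ with $f-cx_3^2$ orthogonal to $x_3$, we get $\beta(f,f)\ge-c^2\beta(x_3^2,x_3^2)\ge0$.

If $f\le8$, all three terms in \eqref{cubic} therefore vanish. Hence $f=0$ and $\om=0$. The extension of $v$ by zero is a harmonic field on $S^2$, so $v=0$.
\end{proof}

For small $\de>0$ we use stereographic coordinates $y\in\R^2$ centered at $e_3$, in which the metric is
\[
\de^2\si|dy|^2,\qquad \si=(1+\de^2r^2/4)^{-2},\qquad r=|y|.
\]
The hemisphere is the disc $B_{2/\de}$. From now on all operators and integrals are Euclidean, $v$ denotes the components of the one-form $v$, $\om=\curl v$, and $Q$ stands for $\de^2Q$. We consider the system
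\begin{align}
&\div v=-\de^2\si f,\label{E1}\\
&\int\si^{-1}\big(\om\curl\zeta+\om v^\perp\cdot\zeta+2\mu v\cdot\zeta\big)=\int Q\div\zeta\qquad(\zeta\in H^1_0),\label{E2}\\
&-\Delta f+\div(vf)+\mu f=2\si Q+2\de^2\si f.\label{E3}
\end{align}
Here $\mu\ge0$ is the drag coefficient. For $\mu=0$ this is \eqref{sph}.

A function is called \emph{symmetric} if it is even in $y_1$ and in $y_2$. A vector field is called symmetric if it commutes with the two reflections.

\begin{lemma}\label{hardy}
If $z\in H^1(\R^2)$ is a symmetric field with compact support and polar components $z_r,z_\theta$, then
\[
\|z/r\|_2\le\|\nb z\|_2,\qquad \|z_\theta/r\|_2\le\tfrac13\|\curl z\|_2+\|\div z\|_2 .
\]
\end{lemma}

\begin{proof}
The Cartesian components have mean zero on circles, which gives the first bound. By the Helmholtz decomposition it suffices to prove the second for $z=\nb^\perp\psi$. The Fourier modes of $\psi$ have the form $r\,w(\log r)\sin j\theta$ with $j\ge2$. For such a mode, $\|\Delta\psi\|_2^2$ and $\|\psi_r/r\|_2^2$ are quadratic forms in $w$ with symbols $(\xi^2+j^2-1)^2+4\xi^2$ and $1+\xi^2$. The first symbol is at least $9$ times the second.
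\end{proof}

We use two standard tools throughout. On a bounded Lipschitz domain, $\div$ maps $H^1_0$ onto the $L^2$ functions of mean zero. Dually, $\|Q-\bar Q\|_2\le C\|\nb Q\|_{H^{-1}}$, where $\bar Q$ is the mean of $Q$. The constants are invariant under dilation \cite[III.3]{Ga}. The maximum principle, the local H\"older estimate, and the Harnack and weak Harnack inequalities hold for scalar equations in the plane with drift in $L^4$ \cite{Tr}.

\section{The domain and a reference flow}\label{sec3}

The parameters are chosen in the following order: $\ell$ small, $\La$ large, $L$ large, $0<t_0<t_1$, and $\de$ small. Constants $C,c$ are independent of all of them. Constants $C_*,c_*$ may depend on $\ell$ and $\La$. The symbol $o(1)$ refers to $\de\to0$ with the other parameters fixed. We put
\[
q=\ell^{1/2},\qquad R=\de^{-9/10}.
\]

\subsection{The domain}

Let $s$ be the distance to the pair of points $(\pm4,0)$. We define five symmetric sets by their parts in the closed first quadrant:
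\begin{align*}
\sC&=\{y_1<3,\ y_2<5\} &&\text{(cavity)},\\
\sT&=\{y_1<1,\ 5\le y_2\le7\} &&\text{(ducts)},\\
\sI&=\{y_2>7,\ 2y_1<y_2,\ r<R\} &&\text{(reservoirs)},\\
\sS&=\{1+\ell<y_1<8+\ell+\ell^{5/4}-y_2,\ 6<y_2\le7\} &&\\
&\qquad\cup\{1+\ell<y_1<8,\ 6<y_2<13/2\} &&\text{(passages)},\\
\sK&=\{y_2<\sqrt3\,(y_1-4),\ s<L\} &&\text{(chambers)}.
\end{align*}
Their union $D$ is a connected Lipschitz domain, on which $\si=1+o(1)$ uniformly. Each chamber is a sector of angle $2\pi/3$. The set $\sS\cup\sK$ meets the rest of $D$ only at four \emph{holes} of width $\ell^{5/4}$ in the walls $|y_2|=7$. Each hole lies at distance $\ell$ from a duct.

Fix nonnegative functions $b_1\in C_c^\infty(-1,1)$, even with integral $4\pi$, and $b_0\in C_c^\infty(0,1)$ with integral $2\pi$. Put
\[
b_2(y_1)=\ell^{-1}b_0\big((1-|y_1|)/\ell\big),\qquad b=(1-q)b_1+qb_2.
\]
With a large constant $\mu_0$, to be fixed in Lemma \ref{apriori}, define
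\[
\mu=0\ \text{ on } B_1\cup\sS\cup\sK,\qquad
\mu=\frac{\La}{b(y_1)+\La^{-2}}\ \text{ on }\sT,\qquad
\mu=\mu_0r^{-1/2}\ \text{ elsewhere in }D.
\]
Write $\|w\|_\mu^2=\int(|\nb w|^2+\mu|w|^2)$. Since $R^{1/4}=\de^{-9/40}$, the Poincar\'e and Ladyzhenskaya inequalities give, for small $\de$,
\begin{equation}\label{emb}
\|w\|_2\le\de^{-1/4}\|w\|_\mu,\qquad \|w\|_4^2\le C\de^{-1/4}\|w\|_\mu^2\qquad(w\in H^1_0(D)).
\end{equation}

\subsection{The reference flow}

Fix a symmetric divergence free field $V_1$, smooth away from the origin and independent of all parameters, with the following properties. It equals $-4y/r^2$ in $B_2$ and $(0,-b_1)$ in the upper duct. It vanishes near the walls, near the holes, and in $\sS\cup\sK$. It is homogeneous of degree $-1$ for large $r$ in the reservoirs, which for this purpose are not cut at $r=R$.

Let $(U^*,p^*)$ be the Stokes flow in $\{y_2>7\}$ with boundary values $(0,b_1-b_2)$. With $Y=(y_1-\xi,y_2-7)$, the Poisson formula \cite[\S2.2]{KMT} reads
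\[
U^*=\frac2\pi\int\frac{Y_2^2\,Y}{|Y|^4}(b_1-b_2)(\xi)\,d\xi,\qquad
p^*=\frac2\pi\,\partial_2\!\int\frac{Y_2}{|Y|^2}(b_2-b_1)(\xi)\,d\xi .
\]
For $y_2=7$ and $|y_1|>1$ this gives $\partial_2U^*=0$ and $p^*=\frac2\pi\int(y_1-\xi)^{-2}(b_2-b_1)\,d\xi$. Hence, on the upper holes,
\begin{equation}\label{hole}
\partial_2U^*=0,\qquad c\ell^{-2}\le p^*\le C\ell^{-2},\qquad |\partial_1p^*|\le C\ell^{-3}.
\end{equation}

Since $\int(b_1-b_2)=0$, we can write $U^*=\nb^\perp\Psi$ with $\Psi=0$ on the wall for $|y_1|\ge1$. Let $\chi_0$ be a radial cut-off about $(0,7)$, equal to $1$ up to distance $3/2$ and supported within distance $2$. Define a symmetric divergence free field $U\in H^1_0(D)$, zero in $\sS\cup\sK$, by its stream function in the upper half of $D$:
\begin{itemize}
\item $\chi_0\Psi$ in $\sI$;
\item $\Psi(y_1,7)$ in $\sT$;
\item $(\chi_0\Psi)(y_1,12-y_2)$ in $\sC$.
\end{itemize}
The reference flow is $V_0=V_1+qU$. It equals $(0,-b)$ in the upper duct. We regard $\curl V_0$ as zero in $B_2$.

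\begin{lemma}\label{ref}
Let $\ell$ be small and $\La\ge\La_0(\ell)$. There is a function $P_0$ with $|P_0|\le C_*$, which vanishes in $\sI\cap\{r>10\}$ and equals a constant $p_*\in[c\ell^{-3/2},C\ell^{-3/2}]$ in $\sS\cup\sK$, such that for all $\zeta\in H^1_0(D)$
\begin{gather}
\big\||U||\zeta|\big\|_2\le C\|\zeta\|_\mu,\label{Uz}\\
\Big|\int\curl V_0\,(\curl\zeta+V_0^\perp\cdot\zeta)+2\mu V_0\cdot\zeta-P_0\div\zeta\Big|\le C\|\zeta\|_\mu.\label{res}
\end{gather}
Moreover $\|\curl V_0\|_{L^2(D\setminus\sT)}\le C\ell^{-1/2}$.
\end{lemma}

\begin{proof}
Let $d$ be the distance to the corners of the ducts. Outside $\sT$ we have $|\nb^iU|\le C(\ell+d)^{-1-i}$ for $i=0,1$, which gives the last assertion. At every scale $\ge\ell$, a fixed proportion of the wall next to a corner is solid. Poincar\'e's inequality on dyadic half annuli therefore gives
\[
\|\zeta/(\ell+d)\|_{L^2(\operatorname{supp}U\setminus\sT)}\le C\|\nb\zeta\|_2.
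\]
In $\sT$ we have $\mu\ge c\ell\La$. So the $L^2$ norms of $\zeta$ on $\sT$ and on the ends of $\sT$ are at most $C(\ell\La)^{-1/4}\|\zeta\|_\mu$. Consequently, any integral of $\zeta$ over these sets against a coefficient bounded in terms of $\ell$ is harmless for large $\La$. These bounds prove \eqref{Uz}.

They also control the quadratic term in \eqref{res}, because near the corners and outside $\sT$
\[
\big\|(\ell+d)V_0\curl V_0\big\|_2\le C\big(1+q|\log\ell|^{1/2}+q^2/\ell\big)\le C.
\]
The term $\curl V_1\curl\zeta$ and the drag outside $\sT$ satisfy the required bound directly.

For the drag in $\sT$, let $P_1$ be the continuous function which equals $2\La(|y_2|-7)$ in $\sT$ and is locally constant elsewhere. In $\sT$,
\[
|2\mu V_0+\nb P_1|=2\La^{-2}\mu\le2\La^{-1/2}\mu^{1/2}.
\]

There remains $q\int\curl U\curl\zeta=q\int\nb U:\nb\zeta$. Let $p_*$ be the value of $qp^*$ at the center of a hole. Let $P_2$ be the symmetric function which equals $q\chi_0p^*$ in the upper reservoir, $-q(\chi_0p^*)(y_1,12-y_2)$ in the upper half of $\sC$, zero in $\sT$, and $p_*$ in $\sS\cup\sK$. Integrate $q\nb U:\nb\zeta-P_2\div\zeta$ by parts in each piece. We obtain terms from the cut-off $\chi_0$, which are uniformly bounded, and harmless terms on $\sT$ and its ends. In addition, each hole contributes an integral of $\pm(qp^*-p_*)\zeta_2$. By \eqref{hole} and the trace inequality at scale $\ell^{5/4}$, this is at most
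\[
Cq\ell^{-3}\,\ell^{5/4}\,\ell^{5/4}\|\nb\zeta\|_2=C\|\nb\zeta\|_2 .
\]
So $P_0=P_1+P_2$ has the stated properties.
\end{proof}

\section{The jet}\label{sec4}

Let $\rho_\e=8\e^2/(\e^2+r^2)^2$, so that
\[
-\Delta\log\rho_\e=\rho_\e\le2r^{-2},\qquad \int\rho_\e=8\pi.
\]
Let $r_0\le1/4$ be a constant to be fixed later. Let $\chi$ be a radial cut-off supported in $B_{r_0}$ and equal to $1$ on $B_{r_0/2}$. Let $X$ be the Banach space of symmetric continuous functions on $\overline{B_{r_0}}$ with $\|k\|_X=\sup r^{-1/4}|k|<\infty$.

\begin{lemma}\label{bubble}
If $\|k\|_X\le1$ and $\e,\de$ are small, there is a symmetric function $h$ on $\R^2$, depending continuously on $(k,\e)$, such that
\[
h(0)=0,\qquad |\nb h|\le C\e^{1/4}/(\e+r),
\]
and $\phi=\log\rho_\e+h$ solves $-\Delta\phi=\rho$, where $\rho=\chi\si e^{\phi+k}$.
\end{lemma}

\begin{proof}
Use the variable $\xi=y/\e$. Let $\mathcal N$ be the Newtonian potential, normalized to vanish at $0$. If $|S|\le(1+|\xi|)^{-3}$, then $|\nb\mathcal NS|\le C/(1+|\xi|)$. Hence $h\mapsto\mathcal N(\rho_1h)$ is compact on the symmetric continuous functions with norm $\sup(1+|\xi|)^{-1/2}|h|$.

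Suppose that $h=\mathcal N(\rho_1h)$. Its radial part solves $\Delta h+\rho_1h=0$ and vanishes at $0$, so it is zero. If $h_j$ is a Fourier coefficient of order $j\ge2$, then $w=h_j/r$ tends to zero at $0$ and at $\infty$, and
\[
r^2w''+3rw'=(j^2-1-r^2\rho_1)w,\qquad j^2-1-r^2\rho_1\ge1 .
\]
So $w=0$. By the Fredholm alternative, $I-\mathcal N\rho_1$ is invertible.

With $A=\chi\si e^k$, we have to solve
\[
h=(I-\mathcal N\rho_1)^{-1}\mathcal N\big(\rho_1[(A-1)(1+h)+A(e^h-1-h)]\big).
\]
Here $|A-1|\le C(\e|\xi|)^{1/4}$, and $A=0$ for $|\xi|>1/\e$. So the right side is a contraction on a ball of radius $C\e^{1/4}$ for the norm $\sup|h|/\log(2+|\xi|)$. The gradient bound follows from the equation.
\end{proof}

In particular $m=\int\rho=8\pi+o(1)$ and $\sup_{B_2}|h|=o(1)$ as $\e\to0$.

\begin{lemma}\label{transport}
There are $\kappa\in(0,1/10]$ and $C_1$, independent of $r_0$, with the following property. If $\|k\|_X\le\kappa$, if $\e,\de$ are small, and if $z\in L^8(B_1)$ is a symmetric field, then there is $\hat k\in X$ with
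\begin{gather}
\div\big(e^{\phi+k}(\nb\hat k-z)\big)=0\quad\text{in }B_{r_0},\label{keq}\\
\|\nb\hat k\|_{L^2(B_{r_0})}+\sup_{B_{r_0}} r^{-1/2}|\hat k|\le C_1\|z\|_{L^8(B_1)}.\label{kest}
\end{gather}
The map $(z,k,\e)\mapsto\hat k$ is continuous and compact into $X$.
\end{lemma}

\begin{proof}
We first solve $\div(\rho_\e(\nb w-\mathbf F))=0$ in $\R^2$ for a symmetric field $\mathbf F$, with
\begin{equation}\label{wt}
\|r^{-1/2}\nb w\|_2+\|r^{-3/2}w\|_2\le C\|r^{-1/2}\mathbf F\|_2
\end{equation}
uniformly in $\e$. The radial part of $w$ is the integral from $0$ of the circular mean of $\mathbf F_r$. It satisfies \eqref{wt} by Hardy's inequality.

For the nonradial part we use test functions $\varphi/(r\rho_\e)$. On the diagonal, the resulting form is
\[
\int r^{-1}|\nb w|^2+\frac12\int w^2\div\big(r^{-1}\nb\log(r\rho_\e)\big)\ge\int r^{-1}|\nb w|^2-\frac32\int r^{-3}w^2 .
\]
Only modes of order $\ge2$ occur, so $\int r^{-3}w^2\le\frac14\int r^{-1}|\nb w|^2$. The Lax--Milgram lemma now gives \eqref{wt}. The origin is removable because $\nb w$ and $\mathbf F$ are locally in $L^2$.

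Put $\vartheta=e^{h+k}-1$ in $B_{r_0}$, and extend $\vartheta$ and $z|_{B_{r_0}}$ by zero. Equation \eqref{keq} follows from the equation above with $\mathbf F=(1+\vartheta)z-\vartheta\nb w$. For small $\kappa$ this is solved by a Neumann series. We also have $\|r^{-1/2}z\|_2\le C\|z\|_8$.

On each dyadic annulus the coefficient $\rho_\e(1+\vartheta)$ varies by a bounded factor. The local H\"older estimate on these annuli, together with \eqref{wt}, gives \eqref{kest} for $\hat k=w$. It also gives equicontinuity away from $0$, and hence compactness in $X$. Continuity follows from the construction.
\end{proof}

From now on $\e=\de\sqrt t$, with $t\in[t_0/2,2t_1]$. The concentrated part of $f$ will be
\[
W=\de^{-2}\chi e^{\phi+k},\qquad\text{so that}\qquad \de^2\si W=\rho .
\]
Define the distribution
\[
\cR(\Th)=\de^{-2}\int e^{\phi+k}\,\nb\chi\cdot\big(\nb\Th-\Th(\nb\hat k-z)\big).
\]
If $\hat k=k$ and $v=\nb\phi+z$ in $B_1$, then \eqref{keq} gives
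\begin{equation}\label{LW}
-\Delta W+\div(vW)=\cR .
\end{equation}
On the support of $\nb\chi$ we have $\de^{-2}e^{\phi+k}\le Ct$. Thus, for $z$ in a fixed bounded subset of $L^8(B_1)$,
\begin{equation}\label{Rest}
|\cR(\Th)|\le Ct\|\Th\|_\mu .
\end{equation}

We next join the jet to the reference flow. For $1/2<r<3$ we can write $\nb\phi=-\frac m{2\pi}\frac y{r^2}+\nb^\perp\tilde\psi$, where $\tilde\psi$ is harmonic, odd in each variable, and $o(1)$. Let $\chi_1$ be a radial cut-off equal to $1$ on $B_1$ and supported in $B_2$. Let $\chi_R(y)=\chi_1(2y/R)$. Put
\[
V=\nb\phi\ \text{ in }B_1,\qquad V=\frac m{8\pi}\chi_RV_0+\nb^\perp(\chi_1\tilde\psi)\ \text{ in }D\setminus B_1 .
\]
Then $V\in H^1_0(D)$ and $\div V=-\rho-\de^2\si g_0$. Here $g_0$ is supported in $\sI\cap\{r\ge R/2\}$, and $|\nb^ig_0|\le C\de^{-2}R^{-2-i}$ for $i=0,1$. Therefore
\begin{equation}\label{g0}
\|g_0\|_\infty\le C\de^{-1/5},\qquad \|g_0\|_2\le C\de^{-11/10},\qquad \de\|g_0\|_\mu\le C\de^{1/8}.
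\end{equation}
In $B_1$ we have $\curl V=0$, $\mu=0$ and $|V|\le C/r$. So Lemmas \ref{hardy} and \ref{ref} give, for small $\de$ and symmetric $\zeta\in H^1_0(D)$,
\begin{gather}
\big\||V||\zeta|\big\|_2\le C\|\zeta\|_\mu,\label{Vz}\\
\Big|\int\si^{-1}\big(\curl V(\curl\zeta+V^\perp\cdot\zeta)+2\mu V\cdot\zeta\big)-\int P_0\div\zeta\Big|\le C\|\zeta\|_\mu .\label{resV}
\end{gather}

\section{Solutions of the system with drag}\label{sec5}

\subsection{The fixed point problem}

The unknown is $\mathbf x=(z,g,k,t)$, where $z$ and $g$ are symmetric and in $L^8(D)$, $k\in X$, and $t\in\R$. We write
\[
v=V+z,\qquad G=g_0+g,\qquad f=W+G,\qquad \av w=\frac1m\int\rho w,
\]
and
\[
\cB w=-\Delta w+\div(vw)+\mu w,\qquad \cA w=\cB w+\rho\av w .
\]
We shall solve \eqref{E1}, \eqref{E2} and
\begin{equation}\label{Geq}
\cA G=2\si Q+2\de^2\si G-\cR .
\end{equation}
If $\hat k=k$, then by \eqref{LW} this is \eqref{E3} with the extra term $-\rho(\av G+2)$ on the right. The condition $\av G+2=0$ is the momentum balance of the jet, and it will determine $t$.

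To eliminate $Q$ we use test pairs in
\[
\cH(D)=\{(\zeta,\Th)\in H^1_0(D):\ \div\zeta+\de^2\si\Th=0\}.
\]
Define
\begin{align*}
a\big((v,G),(\zeta,\Th)\big)&=\int\si^{-1}(\curl v\curl\zeta+2\mu v\cdot\zeta)+\frac{\de^2}2\int(\nb G\cdot\nb\Th+\mu G\Th),\\
N_{\mathbf x}(\zeta,\Th)&=\int\Big(\frac{|v|^2}2\div\frac\zeta\si-v\otimes v:\nb\frac\zeta\si+\de^2f\,v\cdot\zeta\Big)\\
&\qquad+\frac{\de^2}2\Big(\cR(\Th)+\int\big(\rho\av G\Th-Gv\cdot\nb\Th-2\de^2\si G\Th\big)\Big).
\end{align*}
When \eqref{E1} holds, the first integral in $N_{\mathbf x}$ equals $\int\si^{-1}\om v^\perp\cdot\zeta$.

Let $\cT\mathbf x=(\hat z,\hat g,\hat k,\hat t)$, where
\begin{itemize}
\item $(\hat z,\hat g)\in\cH(D)$ solves $a((V+\hat z,g_0+\hat g),\cdot)=-N_{\mathbf x}$ on $\cH(D)$;
\item $\hat k$ is given by Lemma \ref{transport};
\item $\hat t$ is the point of $[t_0,t_1]$ nearest to $t+\av G+2$.
\end{itemize}
The form $a$ is coercive on $\cH(D)$, so $\cT$ is well defined, continuous and compact.

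A fixed point satisfies \eqref{E1}. Testing with pairs $(\zeta,0)$ gives \eqref{E2} with some $Q\in L^2$. The remaining test pairs give \eqref{Geq} up to a multiple of $\si$. We remove this multiple by adding a constant to $Q$.

Let $\cO$ be the bounded open set defined by
\begin{gather*}
\|z\|_{L^8(B_1)}<M,\qquad \|(1+s)^{1/2}z\|_{L^4(\sK)}<\eta,\qquad \|g\|_2<\de^{-3/2},\\
\|k\|_X<\kappa,\qquad t_0/2<t<2t_1,\qquad \|z\|_8+\|g\|_8<K_\de .
\end{gather*}
The constants $M$ and $K_\de$ are fixed below. The small absolute constant $\eta$ is restricted in Lemmas \ref{apriori} and \ref{balance}. Put $\mathbf x_0=(0,0,0,t_0)$.

\subsection{A priori estimates}

\begin{lemma}\label{apriori}
Suppose that $\mathbf x\in\overline\cO$ and $\mathbf x=\tau\cT\mathbf x+(1-\tau)\mathbf x_0$ with $0\le\tau\le1$. Then, for a constant $E$,
\begin{equation}\label{E}
\|z\|_\mu+\de\|g\|_\mu\le E,\qquad \|(1+s)\nb z\|_{L^2(\sK)}\le C|\log\ell|^{-1/2},
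\end{equation}
and $\mathbf x\in\cO$. In particular $\deg(I-\cT,\cO,0)=1$.
\end{lemma}

\begin{proof}
\emph{Step 1: coercivity of $\cA$.} We have $(z,g)\in\cH(D)$, so $\div v=-\rho-\de^2\si G$. Also $\|G\|_2\le2\de^{-3/2}$ and $\rho\le\frac32\rho_\e$. The metric $\frac12\rho_\e|dy|^2$ is that of the unit sphere, whose first nonzero eigenvalue is $2$. Hence
\[
\int\rho(w-\av w)^2\le\frac32\int|\nb w|^2.
\]
Using also \eqref{emb}, we find for $w\in H^1_0(D)$
\begin{equation}\label{coer}
\int w\cA w-\|w\|_\mu^2=m\av w^2-\frac12\int(\rho+\de^2\si G)w^2\ge-\frac45\|w\|_\mu^2 .
\end{equation}

\emph{Step 2: the energy bound.} Let $Y^2=\|z\|_\mu^2+\de^2\|g\|_\mu^2$. By \eqref{emb}, $\|\div z\|_2\le\de^{3/4}Y$. We test the identity
\[
a((z,g),\cdot)=-\tau\big[a((V,g_0),\cdot)+N_{\mathbf x}\big]
\]
with $(z,g)$. The left side is at least $\|\curl z\|_2^2+2\int\mu|z|^2+\frac{\de^2}2\|g\|_\mu^2$.

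We have $\om v^\perp\cdot z=(\curl V+\curl z)V^\perp\cdot z$. By \eqref{resV}, the terms with $\curl V$ and $\mu V$ contribute at most $CY$.

For the term with $\curl z$, let $\Phi=-2\chi_1\log(\e^2+r^2)$. Integration by parts gives
\[
\int\curl z\,\nb^\perp\Phi\cdot z=\frac12\int\Big(\Phi''-\frac{\Phi'}r\Big)(z_r^2-z_\theta^2)+\int(z\cdot\nb\Phi)\div z .
\]
In $B_1$ we have $0\le\Phi''-\Phi'/r\le8/r^2$. By Lemma \ref{hardy}, the part over $B_1$ of the first term on the right is at least $-\frac49\|\curl z\|_2^2-o(1)Y^2$. The last term is $o(1)Y^2$.

The rest of the first term, and the contribution of $V_1-\nb\Phi$ outside $B_1$, live where the drag acts. They are at most $C\mu_0^{-1/2}\|z\|_\mu^2$, with $C$ depending only on $V_1$ and $\chi_1$. We fix $\mu_0$ so that this is at most $Y^2/30$. By \eqref{Uz}, the field $qU$ contributes at most $CqY^2$, which is at most $Y^2/30$ for small $\ell$. The other parts of $V$, and the factor $\si^{-1}-1$, contribute $o(1)Y^2$.

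In the scalar part, the transport of $g$ and the term $\rho\av g$ are controlled by \eqref{coer}. The terms involving $g_0$, $\cR$ and $\de^2\si G$ are $o(1)(Y+Y^2)$ by \eqref{emb}, \eqref{Rest} and \eqref{g0}. For example,
\[
\de^2\int|g_0||v||\nb g|\le C\de^{1-1/5-1/4}(1+Y)Y.
\]
Altogether $(\frac1{10}-\frac1{15}-o(1))Y^2\le CY$. This proves the first bound in \eqref{E}.

The constants $M$ and $r_0$ entered only through $o(1)$ terms, so $E$ does not depend on them. We fix $M$ so large that \eqref{E} implies $\|z\|_{L^8(B_1)}<M$. We then fix $r_0$ with $C_1Mr_0^{1/4}<\kappa$, so that $\|k\|_X<\kappa$ by \eqref{kest}. Also $\|g\|_2\le E\de^{-5/4}$ and $t\in[t_0,t_1]$, and the last condition defining $\cO$ holds for large $K_\de$. Only the condition in $\sK$ remains.

\emph{Step 3: the chambers.} In $\sS\cup\sK$ we have $V=0$ and $\mu=0$. Since $\|\div z\|_2=o(1)$, we can solve a divergence equation in the fixed domain $D\cap B_{L+10}$ and write
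\[
z=\nb^\perp\psi+z'\ \text{ in }\sS\cup\sK,\qquad \|\nb z'\|_2=o(1),
\]
with $z'$ symmetric and zero on the walls. We can take $\psi$ odd in $y_2$. Each component of $\sS\cup\sK$ has two walls, and both cross the $y_1$-axis. So $\psi$ and $\nb\psi$ vanish on the walls. For $\varphi\in H^2_0(\sS\cup\sK)$,
\begin{equation}\label{psi}
\int\Delta\psi\,(\Delta\varphi+\tau\nb^\perp\psi\cdot\nb\varphi)=o(1)\|\varphi\|_{H^2}.
\end{equation}

Between distances $4\ell^{5/4}$ and $1/4$ from the holes, $\sS$ contains at least $c|\log\ell|$ disjoint dyadic annular pieces. In one of them, $\|\nb z\|_2\le CE|\log\ell|^{-1/2}$. Take $\varphi=\xi^2\psi$, where the symmetric cut-off $\xi$ rises across this piece from $0$ on the side of the holes to $1$ on the other side. The cubic term becomes $\int\psi\,\Delta\psi\,\nb^\perp\psi\cdot\nb\xi^2$, which is supported in the piece. Poincar\'e's inequality there gives
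\[
e:=\|\nb^2\psi\|_{L^2(\sK)}\le C|\log\ell|^{-1/2}.
\]

Next take $\varphi=s^2\xi^2\psi$, where now $\xi$ is supported in $\sK\cap\{s>10\}$ and equals $1$ for $s>20$. Put $w=\xi\psi$. In a chamber use the coordinates $(\log s,\theta)$, $|\theta|<\pi/3$, and let $\nb_c,\Delta_c$ be the flat operators in these coordinates. Then
\[
\int\Delta w\,\Delta(s^2w)\,dy=\iint\big((\Delta_cw)^2-4|\nb_cw|^2\big)\ge\frac19\iint(\Delta_cw)^2 .
\]
Indeed, write $w'=\partial w/\partial\log s$. Then $\iint(\Delta_cw)^2\ge\iint(2(w'_\theta)^2+w_{\theta\theta}^2)$. On an interval of length $2\pi/3$ we have $\int(w_\theta')^2\ge\frac94\int(w')^2$, and $\int w_{\theta\theta}^2\ge9\int w_\theta^2$ because $w_\theta$ is periodic with mean zero. So $\iint(\Delta_cw)^2\ge\frac92\iint|\nb_cw|^2$.

Let $Y_1=\|(1+s)\nb^2\psi\|_{L^2(\sK)}$. The terms from the cut-off are $O(e^2)$. The cubic term in \eqref{psi} is at most
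\[
CY_1\,\|(1+s)^{1/2}\nb\psi\|_4\,\|(1+s)^{-1/2}\psi\|_4\le C(\eta+o(1))Y_1^2,
\]
by Sobolev's inequality on dyadic pieces. Hence $Y_1^2\le Ce^2+C\eta Y_1^2+o(1)$. For small $\eta$ this gives the second bound in \eqref{E}. It follows that $\|(1+s)^{1/2}z\|_{L^4(\sK)}\le C|\log\ell|^{-1/2}$, which is less than $\eta$ for small $\ell$.
\end{proof}

\subsection{The pressure}

\begin{lemma}\label{pressure}
For every fixed point of $\cT$ in $\cO$ there is a constant $Q_\sK\in[1,C_*]$ such that
\[
\|(1+s)(Q-Q_\sK)\|_{L^2(\sK)}\le C,\qquad \|(1+r)^{-2}Q\|_{L^2(D\setminus\sK)}\le C_* .
\]
\end{lemma}

\begin{proof}
Take symmetric smooth densities $\theta_0$ and $\theta_\infty$ of integral $1$. We take $\theta_0$ fixed and supported in $\sK\cap\{s<10\}$. We take $\theta_\infty$ compactly supported in $\sI\cap\{r>R/4\}$, with $|\nb^i\theta_\infty|\le CR^{-2-i}$.

Test \eqref{Geq} with $\theta_\infty/\si$ and use $\|G\|_\mu\le C/\de$. The diffusion and drag terms are $O(\de^{-1}R^{-5/4})$, the transport term is $O(\de^{-3/2}R^{-3})$, and the term $\de^2\si G$ is $O(\de^{3/4}R^{-1})$. Hence $\int Q\theta_\infty=o(1)$.

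By sending the flux through the holes we obtain a symmetric $Z\in H^1_0(\sI\cup\sS\cup\sK)$ such that
\[
\div Z=\theta_0-\theta_\infty,\qquad |\nb^iZ|\le C(\ell^{5/4}+d')^{-1-i}\quad(i=0,1),
\]
where $d'$ is the distance to the holes. We take $Z=0$ in $\sK\cap\{s>10\}$. Then $\|Z\|_\mu\le C\ell^{-5/4}$. As in the proof of \eqref{Uz}, $\||Z||z|\|_2\le C\|z\|_\mu$.

Insert $\zeta=Z$ in \eqref{E2}. Since $\int P_0\div Z=p_*$, we get from \eqref{Vz}, \eqref{resV} and \eqref{E} that
\[
\Big|\int Q\theta_0-p_*\Big|\le C\|Z\|_\mu+C\|\om\|_{L^2(D\setminus\sT)}\big\||Z||z|\big\|_2+o(1)\le C\ell^{-5/4}.
\]
For small $\ell$, this shows that $\int Q\theta_0$ lies between $c\ell^{-3/2}$ and $C\ell^{-3/2}$.

Cover a chamber by overlapping dyadic pieces $A_j$ on which $1+s\approx2^j$. Let $Q_j$ be the mean of $Q$ on $A_j$, and put $e_j=\|(1+s)\nb z\|_{L^2(A_j)}\le1$. By \eqref{E2},
\[
\|Q-Q_j\|_{L^2(A_j)}\le C2^{-j}e_j,\qquad |Q_{j+1}-Q_j|\le C4^{-j}(e_j+e_{j+1}).
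\]
Let $Q_\sK$ be the mean on the last piece. Summing, we obtain the first estimate. It implies $|Q_\sK-\int Q\theta_0|\le C$, so $Q_\sK\in[1,C_*]$ for small $\ell$.

In the fixed domain $D\cap B_{30}$, equation \eqref{E2} with symmetric test fields, \eqref{Vz} and \eqref{E} give $\|Q\|_2\le C_*$. On the dyadic pieces $r\approx2^j$ of $\sI$ we have $\|\om\|_2\le C$ and $\|v\|_4\le C2^{j/8}$. So $Q$ differs from its mean there by at most $C2^j$ in $L^2$, and consecutive means differ by at most $C$. The second estimate follows.
\end{proof}

\subsection{The momentum balance}

\begin{lemma}\label{balance}
One can choose $L,t_0,t_1$ so that, for small $\de$, every fixed point of $\cT$ in $\cO$ satisfies $t_0<t<t_1$.
\end{lemma}

\begin{proof}
The adjoint operator $\cB^*=-\Delta-v\cdot\nb+\mu$, with zero boundary values, has a positive inverse. Hence so does $\cB$. Let
\[
\Pi_0=(\cB^*)^{-1}\rho,\qquad \Pi=\Pi_0/(1+\av{\Pi_0}).
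\]
Then $\Pi>0$, $\av\Pi<1$ and $\cA^*\Pi=\rho$. By \eqref{coer}, $\|\Pi\|_\mu\le C$. Test \eqref{Geq} with $\Pi$. Since $\de^2\|G\|_2\|\Pi\|_2=o(1)$, we get
\begin{equation}\label{bal}
m\av G=2\int\si Q\Pi-J+o(1),\qquad J=\cR(\Pi).
\end{equation}

\emph{Step 1: everything except $Q_\sK$ contributes a bounded amount.} Let $w=\max(1,r/R_0)^3$ in $\sI$ and $w=1$ elsewhere, with $R_0$ a large constant. Test the equation for $\Pi$ with $w^2\Pi$. By \eqref{coer}, the function $\tilde\Pi=w\Pi$ satisfies
\[
\frac15\|\tilde\Pi\|_\mu^2\le m+C\int_{\sI\cap\{r>R_0\}}\big(r^{-2}+r^{-1}|v|\big)\tilde\Pi^2 .
\]
In $\sI$ we have $\|\mu^{1/2}v\|_2\le C$. Ladyzhenskaya's inequality on dyadic pieces gives $\|\mu^{1/4}\tilde\Pi\|_4^2\le C\|\tilde\Pi\|_\mu^2$ there. So the last integral is at most $CR_0^{-1/2}\|\tilde\Pi\|_\mu^2$, and it can be absorbed. Hence $\|r^2\Pi\|_{L^2(\sI)}\le C$.

Also $\|\Pi/(1+s)\|_{L^2(\sK)}\le C$ by Hardy's inequality. Lemma \ref{pressure} now gives
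\begin{equation}\label{loss}
\Big|\int\si Q\Pi-Q_\sK\int_\sK\si\Pi\Big|\le C_* .
\end{equation}

\emph{Step 2: the gain.} Test $\cA^*\Pi=\rho$ with $\chi_2=\chi_1(2\,\cdot)$, which equals $1$ on the support of $\rho$. The two terms containing $\av\Pi$ cancel, and
\[
m=\int\Pi\,(-\Delta\chi_2+v\cdot\nb\chi_2)+o(1).
\]
Thus $\|\Pi\|_{L^2(B_1\setminus B_{1/2})}\ge c$. We apply Harnack's inequality along a fixed path through a duct, a hole and a passage. It gives $\Pi\ge c_*$ on the arc $\{s=10,\ |\theta|\le\pi/6\}$ of a chamber.

Consider the sector $\{1<s<2n,\ |\theta|<\pi/3\}$. Prescribe on $s=1$ a fixed nonzero smooth function with values in $[0,1]$, supported in $|\theta|<\pi/6$. Prescribe zero on the rest of the boundary. By separation of variables, for large $n$ the harmonic extension is at least $cn^{-3/2}$ on $\{s=n,\ |\theta|\le\pi/6\}$, with $c$ independent of $n$. Fix $n$ with $cn^{-3/2}\ge2n^{-7/4}$.

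If $\eta$ is small, then the solution of $\Delta H+v\cdot\nb H=0$ with the same data is at least $n^{-7/4}$ on this arc whenever $\|s^{1/2}v\|_4\le\eta$. This norm is invariant under $v\mapsto\lambda v(\lambda\,\cdot)$. So the comparison principle can be iterated. It gives $\Pi\ge c_*s^{-7/4}$ on the arcs $\{s=10n^i,\ |\theta|\le\pi/6\}$ with $s\le L/2$. By Harnack's inequality again,
\[
\int_\sK\Pi\ge c_*L^{1/4}.
\]
In view of \eqref{loss} and $\|\Pi\|_\mu\le C$, we can fix $L$ so that
\begin{equation}\label{gain}
1\le2\int\si Q\Pi\le C(\ell,\La,L).
\end{equation}

\emph{Step 3: $ct\le J\le Ct$.} The upper bound follows from \eqref{Rest}. By \eqref{LW},
\[
J=\int W\cB^*\Pi=(1-\av\Pi)\int\rho W\ge0.
\]
Let $G_1=\cA^{-1}\cR$. Then $\|G_1\|_\mu\le Ct$ and $m\av{G_1}=J$. The function $P=W-G_1$ solves $\cB P=J\rho/m$, so $P\ge0$. Since $(\cB^*)^{-1}\mu\le1$, we obtain
\[
\int\mu P\le J.
\]
On the other hand, $W\ge ct/r^4$ for $\e<r<r_0/2$. On an annulus $\{r_1<r<2r_1\}$, the mean of $|G_1|$ is at most $Ct/r_1$. For a small constant $r_1$, the mean of $P$ there is therefore at least $t$. The weak Harnack inequality gives $P\ge ct$ on $B_2\setminus B_1$, and so $J\ge ct$.

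\emph{Step 4.} The constants in \eqref{gain} and in Step 3 do not depend on $t_0$ or $t_1$. By \eqref{bal}, we can choose $t_0$ small and $t_1$ large so that $\av G+2>0$ if $t=t_0$, and $\av G+2<0$ if $t=t_1$. In both cases $\hat t\ne t$.
\end{proof}

At a fixed point, Lemma \ref{balance} and the definition of $\hat t$ give $\av G+2=0$. We have thus solved \eqref{E1}--\eqref{E3}. Moreover $v\ne0$ on $B_1$ for \emph{every} $\mathbf x\in\cO$, because $\|V\|_{L^8(B_1)}\to\infty$ as $\de\to0$, while $\|z\|_{L^8(B_1)}<M$.

\section{Removal of the drag}\label{sec6}

We now fix $\de$, so small that $B_{3R}$ corresponds to a cap of radius less than $\alpha$. In this section constants may depend on all previous parameters.

\subsection{The outer part of the hemisphere}

Let $D'=\{2R<r<2/\de\}$ and $\tilde D=D\cup D'$. We put $\mu$, $V$ and $g_0$ equal to zero outside $D$, and take $z,g$ in $L^8(B_{2/\de})$. Define $\tilde\cT$ in the same way as $\cT$, with $\tilde D$ in place of $D$. Let $\tilde\cO$ consist of those $\mathbf x$ whose restriction to $D$ lies in $\cO$, and whose $L^8$ norm outside $D$ is less than a small number $\gamma$.

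The problems on $D$ and $D'$ decouple. The set $D'$ is a proper part of the hemisphere, so its first Dirichlet eigenvalue on the sphere exceeds $2$. The linear term $2\de^2\si G$ is therefore absorbed in the energy estimate on $D'$. Along the homotopy of Lemma \ref{apriori} we get $\|(z,g)\|_{L^8(D')}\le C\|(z,g)\|^2_{L^8(D')}$. For small $\gamma$ this forces $(z,g)=0$ in $D'$. Hence
\begin{equation}\label{deg}
\deg(I-\tilde\cT,\tilde\cO,0)=1,
\end{equation}
and all fixed points of $\tilde\cT$ in $\tilde\cO$ satisfy $t_0<t<t_1$.

\subsection{Perforated domains}

Exhaust $D$ by smooth connected symmetric domains $D^{(j)}\supset B_1$. Join $D^{(j)}$ smoothly to $D'$ by two symmetric necks, lying within distance $1/j$ of the $y_2$-axis.

The coefficient $\mu$ is uniformly continuous and bounded below on each of $\sC\setminus B_1$, $\sT$ and $\sI$. Consider the squares $\square_i$ of the grid $j^{-1}\mathbb Z^2$ whose closures lie in $D^{(j)}$ and in one of these three sets. Let $y^i$ be the center of $\square_i$. Remove from each square the closed disc with center $y^i$ and radius
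\[
a_i=\frac{e^{-n_i}}{2j},\qquad n_i=\frac{2\pi j^2}{\mu(y^i)}.
\]
The result is a smooth connected symmetric domain $D_j$ with $D'\subset D_j\subset B_{2/\de}$.

Let $a_0$ be the form $a$ with $\mu=0$. Define $\cT_j$ like $\tilde\cT$, except that $(V+\hat z,g_0+\hat g)$ is now the pair $(\hat v,\hat G)\in H^1_0(D_j)$ with
\[
\div\hat v+\de^2\si\hat G=-\rho,\qquad a_0((\hat v,\hat G),\cdot)=-N_{\mathbf x}\ \text{ on }\cH(D_j).
\]
All functions are extended by zero.

\begin{lemma}\label{hom}
The union of the images of the closure of $\tilde\cO$ under the maps $\cT_j$ is precompact. If $\mathbf x_j\to\mathbf x$ in this closure, then $\cT_j\mathbf x_j\to\tilde\cT\mathbf x$.
\end{lemma}

\begin{proof}
We adapt the oscillating test functions of \cite{CM,Al} to the constraint in $\cH$. The constraint on $(\hat v,\hat G)$ can be met by a pair supported in $B_{1/2}$, and $a_0$ is coercive on $\cH(D_j)$ uniformly in $j$. So the solutions are bounded in $H^1_0(B_{2/\de})$, which gives precompactness.

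Let $(v_j,G_j)$ be the solutions for $\mathbf x_j$, and let $(v,G)$ be a weak limit. It belongs to $H^1_0(\tilde D)$ and satisfies the constraint. Moreover $\div v_j$ converges in $L^2$, and $N_{\mathbf x_j}$ converges in $H^{-1}$. Smooth compactly supported pairs are dense in $\cH(\tilde D)$. It therefore suffices to find, for each such pair $(\zeta,\Th)$, pairs $(\zeta_j,\Th_j)\in\cH(D_j)$ converging weakly to it, with
\begin{equation}\label{conv}
a_0\big((v_j,G_j),(\zeta_j,\Th_j)\big)\to a\big((v,G),(\zeta,\Th)\big).
\end{equation}
We may assume that $(\zeta,\Th)$ is supported in $D$.

\emph{Correctors.} Let $\xi_i=F_i(\log(|y-y^i|/a_i))$. Here $F_i$ is smooth, equals $0$ on $(-\infty,0]$ and $1$ on $[n_i,\infty)$, and is affine on $[1,n_i-1]$. Its first two derivatives are $O(1/n_i)$. If $w_j\rightharpoonup w$ in $H^1$, if $w_j=0$ on the removed discs, and if $\varphi$ is continuous, then
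\begin{equation}\label{cap}
\sum_i\varphi(y^i)\int\nb w_j\cdot\nb\xi_i\to\int\mu\varphi w .
\end{equation}
Indeed, the $i$th integral equals $-2\pi\int F_i''\bar w_j$, where $\bar w_j$ is the circular mean of $w_j$. By Poincar\'e's inequality at the two ends, it equals $(1+o(1))\,2\pi/n_i$ times the mean of $w_j$ on $\square_i$, with an error $O(j^{-2}\|\nb w_j\|_{L^2(\square_i)})$. These errors sum to $O(1/j)$.

For $e\in\R^2$, let $\psi_i^e$ be the affine function with $\nb^\perp\psi_i^e=e$ and $\psi_i^e(y^i)=0$. Put
\[
Z_i^e=\nb^\perp\big((\xi_i-1)\psi_i^e\big).
\]
This field is divergence free and supported in $\overline{\square_i}$. It equals $-e$ on the removed disc, and $\|\nb Z_i^e\|_2\le C|e|/j$. Furthermore
\[
\curl Z_i^e=2\curl(\xi_ie)+\psi_i^e\Delta\xi_i,\qquad \|\psi_i^e\Delta\xi_i\|_2\le C|e|j^{-2}.
\]
Define
\[
\zeta_j=\zeta+\sum_iZ_i^{\zeta(y^i)},\qquad \Th_j=\Th+\sum_i\Th(y^i)(\xi_i-1).
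\]
On the removed discs these equal $\zeta-\zeta(y^i)$ and $\Th-\Th(y^i)$. We subtract these remainders, cut off to the discs of radius $2a_i$. The change tends to zero in $H^1$.

By \eqref{cap}, the scalar parts converge as required in \eqref{conv}. For the vector parts we use
\[
\int\curl v_j\curl(\xi_ie)=\int\nb(v_j\cdot e)\cdot\nb\xi_i-\int\div v_j\;e\cdot\nb\xi_i .
\]
The sum of the last terms tends to zero, since $\div v_j$ converges strongly and $\sum\nb\xi_i\otimes\zeta(y^i)\si^{-1}(y^i)\rightharpoonup0$ in $L^2$. So \eqref{cap} produces the term $2\int\si^{-1}\mu v\cdot\zeta$, and \eqref{conv} holds.

\emph{The constraint.} The defect $d_j=\div\zeta_j+\de^2\si\Th_j$ vanishes on the removed discs and tends to zero in $L^2$. After changing $\Th_j$ by a small multiple of a fixed bump function in $B_1$, we have $\int d_j=0$. Solve $\div Y=d_j$ with zero boundary values in a fixed smooth subdomain compactly contained in $D$. Then $\|Y\|_{H^1}\to0$.

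Let $e_i$ be the mean of $Y$ on $B(y^i,2a_i)$. Since $n_i\le Cj^2$, we have $|e_i|\le Cj\|Y\|_{H^1(\square_i)}$. So $Y+\sum Z_i^{e_i}$ has norm at most $C\|Y\|_{H^1}$. On the $i$th removed disc it equals the divergence free field $Y-e_i$. By extending a stream function, we extend this field to a divergence free field in $H^1_0(B(y^i,2a_i))$, with gradient norm at most $C\|\nb Y\|_{L^2(B(y^i,2a_i))}$.

Subtracting these extensions gives a field in $H^1_0(D_j)$ which has divergence $d_j$ and tends to zero in $H^1$. We subtract this field from $\zeta_j$. Then $(\zeta_j,\Th_j)\in\cH(D_j)$, and \eqref{conv} is unchanged.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
For large $j$, the linear homotopy from $\tilde\cT$ to $\cT_j$ has no fixed point on $\partial\tilde\cO$. Otherwise, by Lemma \ref{hom}, a subsequence of such points would converge to a fixed point of $\tilde\cT$ on $\partial\tilde\cO$. By \eqref{deg}, $\cT_j$ has a fixed point $\mathbf x_j\in\tilde\cO$.

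By Lemma \ref{hom} again, the limit points of $(\mathbf x_j)$ are fixed points of $\tilde\cT$. Hence, for large $j$, the last component of $\mathbf x_j$ lies in $(t_0,t_1)$, and so $\av G+2=0$. As in Section \ref{sec5}, the pair $(v,f)\in H^1_0(D_j)$ solves \eqref{E1}--\eqref{E3} with $\mu=0$, for some $Q\in L^2$. We saw after Lemma \ref{balance} that $v\ne0$.

Let $\Sigma\subset S^2_+$ correspond to $D_j$. The homogeneous extension $u$ is a nonzero weak solution of \eqref{NS} with $F=0$. It is in $H^1$ locally up to the boundary, away from the vertex. Since $\partial\Sigma$ is smooth, the regularity theory for three dimensional stationary flows \cite[IX.5]{Ga} shows that $u$ and $p$ are smooth on $\overline\Gamma\setminus\{0\}$.

Omitting $D'$ and the necks gives the second cone of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Let $\xi$ be a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. In the notation of \eqref{sph}, put
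\[
\tilde u(x)=\xi(|x|)u(x)+\xi'(|x|)\,v(x/|x|),\qquad \tilde p=\xi(|x|)p .
\]
Since $\div v=-f$ on the sphere, $\tilde u$ is divergence free. It vanishes on $\partial\Gamma$ and equals $u$ for $|x|\ge2$. So it solves \eqref{NS} with a smooth force supported in $1\le|x|\le2$. The energy flux through the sphere of radius $\lambda$ is $O(1/\lambda)$, which gives the energy equality.

(ii) Multiply \eqref{NS} by $\varphi$ and integrate by parts over $\Gamma\cap\{|x|>\lambda\}$. Since $\varphi(x)=O(|x|)$, the terms on $|x|=\lambda$ are $O(\lambda)$. Let $\lambda\to0$.
\end{proof}

\end{document}
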